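\documentclass[11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}

\title[Fixed point multiplicities via convexity of degrees]
{Large fixed point multiplicities on a K3 surface via convexity of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
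\begin{abstract}
We give a short proof of a theorem of Hashimoto and Takada: a certain K3 surface in
$\bP^1\times\bP^1\times\bP^1$ has automorphisms without invariant curves that agree
with the identity to any prescribed order at a given point. Their lattice-theoretic
argument is replaced by one convexity inequality for the degree of a curve.
The automorphisms obtained are explicit, and every computation is done by hand.
\end{abstract}
\maketitle

\section{Introduction}
Let $\gamma$ be an automorphism of a complex manifold $X$ with a fixed point $p$.
It acts by pullback on the completed local ring $\widehat\cO_p$, whose maximal ideal
we denote by $\frakm$. The \textit{multiplicity} of the fixed point is
\[ \nu_p(\gamma)\coloneqq
\dim \widehat\cO_p/(\gamma^*g-g\mid g\in\widehat\cO_p), \]
which is finite exactly when the fixed point is isolated. We write
$\gamma^*\equiv\id\bmod\frakm^n$ when $\gamma$ acts trivially on $\widehat\cO_p/\frakm^n$.

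By a theorem of Shub and Sullivan \cite{SS}, the multiplicities of the iterates of one
automorphism are bounded if they are all finite. Hashimoto and Takada \cite{HT}
discovered that no such bound need hold over the whole automorphism group of a compact
surface. Their example lies in $Z=\bP^1_x\times\bP^1_y\times\bP^1_z$, on which we use
the affine coordinates $x=x_1/x_0$, $y=y_1/y_0$, and $z=z_1/z_0$.
It is the K3 surface $X$ cut out by
\begin{equation}\label{eq:F}
F=(x_0^2y_1^2+x_1^2y_0^2)z_0^2+(x_0^2y_0^2+x_1^2y_1^2)z_0z_1
+(x_0^2y_1^2+x_0x_1y_0y_1+x_1^2y_0^2)z_1^2,
\end{equation}
with the point $p=(0,0,0)$. The purpose of this article is to give an elementary
proof of their theorem.

\begin{thmintro}[Hashimoto--Takada]\label{th:A}
For every $n\geq1$, the surface $X$ has an automorphism $\gamma$ with $\gamma(p)=p$
and the following two properties:
\begin{enumerate}
\item no irreducible curve in $X$ is invariant under $\gamma$, so that the fixed
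point $p$ is isolated;
\item $\gamma^*\equiv\id\bmod\frakm^n$.
\end{enumerate}
Consequently, $\nu_p$ is unbounded on the set of automorphisms of $X$ having $p$ as
an isolated fixed point.
\end{thmintro}

The automorphisms are easy to write down. Let $\iota_x$ be the involution of $X$ that
exchanges the two roots of $F$ in the variable $x$, and define $\iota_y$ and $\iota_z$
in the same way. Put
\begin{equation}\label{eq:words}
\phi\coloneqq\iota_x\iota_y\iota_x\iota_y,\qquad
\alpha_1\coloneqq\iota_z\iota_x\iota_z,\qquad
\alpha_{n+1}\coloneqq\alpha_n\phi\alpha_n^{-1},\qquad
\gamma_n\coloneqq\alpha_n\phi^{-1}.
\end{equation}
We will show that $\gamma=\gamma_n$ works. It is an iterated commutator with a map
tangent to the identity, and this gives (2). That idea is taken from \cite{HT};
compare also \cite{Ghys}.

The simplification concerns (1), which occupies most of \cite{HT}. There, the action
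of the involutions on cohomology is found from the Lefschetz formula, and they are
shown to generate a free product. An invariant curve is then proved to be a
$(-2)$-curve, and it is excluded by an arithmetic estimate that uses the homomorphism
$\mathrm{SL}_2(\bZ)\to\mathrm{SO}^+(1,2)$. The estimate requires a power of
$\iota_x\iota_y$ that depends on the N\'eron--Severi lattice of $X$.
We need none of these steps. Instead, we apply the letters of the word $\gamma_n$ to a
curve one at a time and observe that the successive degrees form a convex sequence.
For an invariant curve the sequence is periodic, hence constant, and this forces
the degree to be zero.

\begin{remark}
Besides \cite[Proposition 3.6]{HT}, the closest results on invariant curves that we
know are due to Cantat and Dujardin \cite[Sections 2 and 3]{CD}. They show that no curve
is invariant under all three involutions, and that a non-elementary group of
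automorphisms of a projective surface contains a loxodromic element whose periodic
curves are periodic under the whole group. We do not use these results.
Our convexity argument is modeled on the arithmetic progression rule and the
climbing lemma for Conway's topograph of a binary quadratic form \cite[Lecture 1]{Conway}.
\end{remark}

We also recover the second theorem of \cite{HT}, which is stated there for nonsingular
curves. For curves $C$ and $C'$ with local equations $g$ and $g'$ at $p$, let
$\mu_p(C\cdot C')\coloneqq\dim\widehat\cO_p/(g,g')$ be their
\textit{intersection multiplicity}.

\begin{thmintro}[Hashimoto--Takada]\label{th:B}
Given an irreducible curve $C\subset X$ through $p$ and an integer $n\geq1$, one can find
a curve $C'\subset X$ with $C'\cong C$, $C'\neq C$, and $\mu_p(C\cdot C')\geq n$.
\end{thmintro}

Section~\ref{sec:prelim} contains the commutator estimate and our terminology for words.
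In Section~\ref{sec:K3}, we prove the convexity inequality and deduce a criterion for the
absence of invariant curves. In Section~\ref{sec:main}, we check that the criterion
applies to the surface \eqref{eq:F} and prove Theorems~\ref{th:A} and~\ref{th:B}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Commutator and tangency}
The following standard estimate also appears as \cite[Lemma 2.1]{HT}.

\begin{lemma}\label{lem:commutator}
Let $\phi$ and $\psi$ be automorphisms of a complex manifold that fix a point $p$, and let
$n\geq1$. If $\phi^*\equiv\id\bmod\frakm^2$ and $\psi^*\equiv\id\bmod\frakm^n$, then
$(\psi\phi\psi^{-1}\phi^{-1})^*\equiv\id\bmod\frakm^{n+1}$.
\end{lemma}
\begin{proof}
In a coordinate system $w$ centered at $p$, write $\phi(w)=w+u(w)$ and $\psi(w)=w+v(w)$,
where $u$ has components in $\frakm^2$ and $v$ has components in $\frakm^n$. Then
\[ \psi\phi(w)-\phi\psi(w)
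=\bigl(v(w+u(w))-v(w)\bigr)-\bigl(u(w+v(w))-u(w)\bigr). \]
By Taylor expansion, the first term has components in $\frakm^{n-1}\cdot\frakm^2$, and the
second in $\frakm\cdot\frakm^n$. Hence $\psi\phi$ and $\phi\psi$ act in the same way on
$\widehat\cO_p/\frakm^{n+1}$.
\end{proof}

\subsection{Words}
A \textit{word} is a string $\iota_{s_m}\cdots\iota_{s_1}$ with $s_j\in\{x,y,z\}$.
It is \textit{reduced} if $s_j\neq s_{j+1}$ for $1\leq j<m$, and
\textit{cyclically reduced} if moreover $s_m\neq s_1$. These are conditions on the string
alone, so checking them requires no knowledge of the relations among the involutions.
The inverse of the automorphism given by a word is given by the reversed word.

\section{K3 surfaces and their invariant curves}\label{sec:K3}
\subsection{Involutions and degrees}\label{ss:degrees}
In this section, $X\subset Z$ is the zero locus of any form $F$ of tri-degree $(2,2,2)$
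such that the three projections $\pi_x,\pi_y,\pi_z:X\to\bP^1\times\bP^1$ are finite.
Here $\pi_s$ forgets the coordinate $s$. If we write
\[ F=A_0x_0^2+A_1x_0x_1+A_2x_1^2, \]
then the finiteness of $\pi_x$ means that the forms $A_0,A_1,A_2$ of bi-degree $(2,2)$ have
no common zero on $\bP^1_y\times\bP^1_z$. Near any point of $\bP^1_y\times\bP^1_z$, we can
therefore make $A_2$ nonvanishing by a linear change of $(x_0,x_1)$ and complete the square.
This puts $X$ in the form
\begin{equation}\label{eq:cover}
t^2=A_1^2-4A_0A_2.
\end{equation}
The exchange of the two roots is $t\mapsto-t$, so it is an automorphism $\iota_x$ of $X$.
The same applies to $y$ and $z$.

Assume from now on that $X$ is smooth. It is then a K3 surface by adjunction and the
Lefschetz hyperplane theorem, although we will not use this. For $s\in\{x,y,z\}$, let
$h_s$ be the class of a fiber of $X\to\bP^1_s$. For an irreducible curve $C\subset X$, put
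\[ d_s(C)\coloneqq h_s\cdot C,\qquad d(C)\coloneqq d_x(C)+d_y(C)+d_z(C). \]
The number $d_s(C)$ is the degree of the projection $C\to\bP^1_s$, and the three
projections are not all constant. Thus $d_s(C)\geq0$ and $d(C)>0$.

The next lemma restates the well-known action of the involutions on $h_x,h_y,h_z$;
see e.g.\ \cite{Baragar, CO}.

\begin{lemma}\label{lem:degree}
For $s\in\{x,y,z\}$, we have $d_r(\iota_sC)=d_r(C)$ if $r\neq s$, and
\begin{equation}\label{eq:degree}
d(\iota_sC)=3d(C)-4d_s(C).
\end{equation}
\end{lemma}
\begin{proof}
We may take $s=x$. The first claim holds because $\iota_x$ does not change $y$ or $z$.
Let $(x_0:x_1)$ and $(x_0':x_1')$ be the first coordinates of a point of $X$ and of
its image under $\iota_x$. Vieta's formulas say that
\[ (x_1x_1':-x_0x_1'-x_1x_0':x_0x_0')=(A_0:A_1:A_2). \]
On neither side do the three entries vanish simultaneously, so these are two expressions
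for one morphism $X\to\bP^2$. Pulling back the class of a line gives
$h_x+\iota_x^*h_x=2h_y+2h_z$. Hence $d_x(\iota_xC)=2d_y(C)+2d_z(C)-d_x(C)$, and adding
$d_y(C)+d_z(C)$ yields \eqref{eq:degree}.
\end{proof}

\subsection{Convexity of the degree}

\begin{proposition}\label{prop:nocurve}
Let $\gamma=\iota_{s_m}\cdots\iota_{s_1}$ be given by a cyclically reduced word in which
all three letters occur. Then $\gamma(C)\neq C$ for every irreducible curve $C\subset X$.
\end{proposition}
\begin{proof}
Suppose that $\gamma(C)=C$. Put $C_0=C$ and $C_j=\iota_{s_j}C_{j-1}$. Since $C_m=C_0$,
we may read all indices modulo $m$. For every $j$, we have $C_{j-1}=\iota_{s_j}C_j$,
$C_{j+1}=\iota_{s_{j+1}}C_j$, and $s_j\neq s_{j+1}$. Hence \eqref{eq:degree} gives
\[ d(C_{j-1})+d(C_{j+1})
=6d(C_j)-4\bigl(d_{s_j}(C_j)+d_{s_{j+1}}(C_j)\bigr)\geq2d(C_j). \]
The sequence $d(C_j)$ is thus convex and periodic, so it is constant.

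The step from $C_{j-1}$ to $C_j$ now preserves two of the numbers $d_x,d_y,d_z$ as well as
the sum of all three, so it preserves each of them. Therefore \eqref{eq:degree} becomes
$d(C)=3d(C)-4d_{s_j}(C)$ for every $j$. As all three letters occur, we get
\[ d_x(C)=d_y(C)=d_z(C)=\tfrac12d(C). \]
Summing gives $d(C)=\frac32d(C)$, which contradicts $d(C)>0$.
\end{proof}

\section{Main results}\label{sec:main}
We return to the polynomial $F$ of \eqref{eq:F}, which is symmetric in $x$ and $y$.
We first verify the assumptions of Section~\ref{sec:K3}. In \cite{HT}, smoothness is
checked, for a two-parameter family, by computer algebra.

\begin{proposition}\label{prop:surface}
The projections $\pi_x,\pi_y,\pi_z$ are finite, and $X$ is smooth.
\end{proposition}
\begin{proof}
In the notation of \S\ref{ss:degrees}, we have
\[ A_0=y_1^2(z_0^2+z_1^2)+y_0^2z_0z_1,\qquad A_1=y_0y_1z_1^2,\qquad
A_2=y_0^2(z_0^2+z_1^2)+y_1^2z_0z_1. \]
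At a common zero, either $z_1=0$, and then $y_0=y_1=0$; or $y_0y_1=0$, and then
$z_0^2+z_1^2=z_0z_1=0$. Both are impossible, so $\pi_x$ is finite, and by symmetry so is
$\pi_y$. The coefficients of $z_0^2$ and $z_1^2$ in \eqref{eq:F} vanish together only at
$(x,y)=(0,0)$ and $(\infty,\infty)$, where that of $z_0z_1$ is nonzero.
So $\pi_z$ is finite.

By the analogue of \eqref{eq:cover} for $\pi_z$, it remains to show that the discriminant
\[ \Delta=(1+x^2y^2)^2-4(x^2+y^2)(x^2+xy+y^2), \]
viewed as a form of bi-degree $(4,4)$, has nonzero differential at each of its zeros.
Its restrictions to $x=0$ and $x=\infty$ are $y_0^4-4y_1^4$ and $y_1^4-4y_0^4$, which have
simple zeros, and likewise for $y=0$ and $y=\infty$. Away from these four lines,
$u=xy$ and $v=x/y$ are local coordinates, and the variables separate:
\[ \frac{\Delta}{x^2y^2}=G(u)-H(v),\qquad G(u)=(u+u^{-1})^2,\qquad
H(v)=4(v+v^{-1})(v+v^{-1}+1). \]
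A zero with vanishing differential would give a common critical value of $G$ and $H$ on
$\bC^\times$. But the critical values of $G$ are $0,4$, attained where $u+u^{-1}=0,\pm2$,
and those of $H$ are $-1,8,24$, attained where $v+v^{-1}=-\frac12,-2,2$.
\end{proof}

\begin{lemma}\label{lem:local}
The automorphisms $\phi=\iota_x\iota_y\iota_x\iota_y$ and $\alpha_1=\iota_z\iota_x\iota_z$
fix $p$, and $\phi^*\equiv\id\bmod\frakm^2$.
\end{lemma}
\begin{proof}
On the line $x=y=0$, the form $F$ restricts to $z_0z_1$, so $\iota_z$ exchanges $p$ and
$q=(0,0,\infty)$. On the lines $(y,z)=(0,0)$ and $(y,z)=(0,\infty)$, it restricts to $x_1^2$,
so $\iota_x$ fixes $p$ and $q$. By symmetry, so does $\iota_y$. Hence $\phi$ and $\alpha_1$
fix $p$.

The affine equation of $X$ has linear part $z$, so $(x,y)$ is a coordinate system on $X$
at $p$. Since
\[ \iota_x^*x=-x-\frac{yz^2}{1+y^2z+z^2}\equiv-x \mod\frakm^2, \]
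the differential of $\iota_x$ at $p$ is $\diag(-1,1)$. By symmetry, that of $\iota_y$ is
$\diag(1,-1)$. Thus the differential of $\phi$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Define $\alpha_n$ and $\gamma_n$ by \eqref{eq:words}. They fix $p$ by Lemma~\ref{lem:local}.

(1) Each $\alpha_n$ is given by a reduced word that begins and ends with $\iota_z$.
Indeed, this holds for $\alpha_1$, and it passes from $\alpha_n$ to
$\alpha_{n+1}=\alpha_n\,\iota_x\iota_y\iota_x\iota_y\,\alpha_n^{-1}$ by concatenation.
Hence the word $\gamma_n=\alpha_n\,\iota_y\iota_x\iota_y\iota_x$ is cyclically reduced and
contains all three letters. By Propositions~\ref{prop:surface} and~\ref{prop:nocurve},
$\gamma_n$ has no invariant irreducible curve. Its fixed locus is then an algebraic set
containing no curve, so it is finite.

(2) Since $\gamma_1$ fixes $p$, we have $\gamma_1^*\equiv\id\bmod\frakm$.
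Substituting $\alpha_n=\gamma_n\phi$, we find
\[ \gamma_{n+1}=\alpha_n\phi\alpha_n^{-1}\phi^{-1}=\gamma_n\phi\gamma_n^{-1}\phi^{-1}. \]
Lemmas~\ref{lem:commutator} and~\ref{lem:local} now give
$\gamma_n^*\equiv\id\bmod\frakm^n$ by induction.

Together, (1) and (2) show that
$\infty>\nu_p(\gamma_n)\geq\dim\widehat\cO_p/\frakm^n=n(n+1)/2$.
\end{proof}

\begin{remark}
Powers of a cyclically reduced word are cyclically reduced, so $\gamma_n$ has no periodic
curve either. Moreover, the proof applies to any smooth surface of tri-degree $(2,2,2)$
with finite projections and any point $p$ fixed by $\iota_x$, $\iota_y$, and
$\iota_z\iota_x\iota_z$, provided that the differential of $\iota_x\iota_y$ at $p$ has finite
order $N$. One simply takes $\phi=(\iota_x\iota_y)^N$ in \eqref{eq:words}. This covers the
one-parameter families of \cite[Remark 4.5]{HT}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:B}]
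As in \cite{HT}, take $C'=\gamma_n^{-1}(C)$. Then $C'\cong C$, and $C'\neq C$ by
Theorem~\ref{th:A}\,(1). If $g$ is a local equation of $C$ at $p$, then $\gamma_n^*g$ is one
of $C'$, and $(g,\gamma_n^*g)\subset(g)+\frakm^n$ by Theorem~\ref{th:A}\,(2).
The local ring $R=\widehat\cO_p/(g)$ has Krull dimension one, so the ideals $\frakm^kR$
decrease strictly by Nakayama's lemma. Therefore
$\mu_p(C\cdot C')\geq\dim_{\bC}R/\frakm^nR\geq n$.
\end{proof}

\end{document}
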